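\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Standing Assumption}
\newcommand{\dP}{\operatorname{div}_P}
\newcommand{\KSD}{\operatorname{KSD}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Optimal Convergence Exponents for\\ Stein Variational Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper analyses Stein variational gradient descent (SVGD) as an equal-weight cubature method for an unnormalised density on a closed $d$-dimensional Riemannian manifold.
For kernels of Mat\'ern type, the \emph{kernel Stein discrepancy} (KSD) is equivalent to a Sobolev discrepancy of order $s>d/2$, so no $n$-point rule has KSD of smaller order than $n^{-s/d}$.
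We prove that SVGD attains this exponent.
If the particle velocities are perturbed by a noise that is polynomially smaller than the accuracy sought, then, for every smooth positive target and an essentially arbitrary initialisation, the KSD is with high probability at most $n^{-s/d+\varepsilon}$ at most times in $[0,n^{2s/d}]$.
Without any perturbation, the optimal rate is reached up to logarithms when the particles start as an independent sample from the target.
Earlier finite-particle bounds stop at $n^{-1/2}$.
The proof combines an $L^1$ estimate for the deformation produced by the flow with a bound on the information that the flow can carry about the particles.
\end{abstract}

\section{Introduction}

We are concerned with the approximation of an integral
\begin{equation}\label{eq:int}
P(f):=\int_M f\dd P
\end{equation}
by an unweighted average $\frac1n\sum_{i=1}^n f(x_i)$.
Here $M$ is a closed Riemannian manifold of dimension $d$, and $P$ has a density $p$ whose normalisation constant is unavailable, as is usual for a Bayesian posterior.
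Independent samples and Markov chains give errors of order $n^{-1/2}$.
For integrands in the Sobolev space $W_2^s(M)$ with $s>d/2$, the best possible worst-case error has the smaller order $n^{-s/d}$ \cite{Bra}.

Barp, Oates, Porcu and Girolami \cite{BOPG} showed that Stein's method gives access to this rate.
They identified kernel Stein discrepancy with Sobolev discrepancy, and deduced that optimal signed weights on Markov chain output give the rate $n^{-s/d}$ up to a logarithm.
The other principal use of Stein's method in computation keeps the weights equal and moves the points.
This is Stein variational gradient descent \cite{LW}.
Experiments indicate that its particles can be much more accurate than an independent sample \cite{XKS}, but the available theory only matches independent sampling.
We close this gap at the level of exponents.

\subsection{Context}

For a vector field $v$ write $\dP v:=\nabla\cdot(pv)/p$.
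This Stein operator does not involve the normalisation constant, and $P(\dP v)=0$.

\begin{definition}
Let $\mathcal V$ be a Hilbert space of vector fields on $M$, continuously embedded in $C^1$.
For a finite signed measure $\sigma$, define $S\sigma\in\mathcal V$ by
\[
\langle S\sigma,v\rangle_{\mathcal V}=\int_M\dP v\dd\sigma\qquad\forall v\in\mathcal V .
\]
The \emph{kernel Stein discrepancy} of a probability measure $\mu$ is $\KSD(\mu,P):=\|S\mu\|_{\mathcal V}$.
\emph{SVGD} is the particle system
\begin{equation}\label{eq:svgd}
\dot x_i(t)=\varphi_t(x_i(t)),\qquad \varphi_t:=S\mu_t,\qquad \mu_t:=\frac1n\sum_{i=1}^n\delta_{x_i(t)} .
\end{equation}
\end{definition}

\noindent Taking $v=\varphi_t$ in the definition gives the identity on which our analysis rests:
\begin{equation}\label{eq:key}
\KSD(\mu_t,P)^2=\frac1n\sum_{i=1}^n\dP\varphi_t(x_i(t)).
\end{equation}

\paragraph*{Previous Work for $M=\mathbb R^d$:}
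In the mean-field limit, \eqref{eq:key} is the rate at which relative entropy is dissipated, and the time average of $\KSD^2$ over $[0,T]$ is $O(1/T)$ \cite{Liu,Kor}.
For $n$ particles, Shi and Mackey \cite{SM} obtained a KSD of order $(\log\log n)^{-1/2}$.
Banerjee, Balasubramanian and Ghosal \cite{BBG} improved this to $n^{-1/2}$ by tracking the entropy of the joint law of the particles.
Their bound is
\begin{equation}\label{eq:bbg}
\frac1T\int_0^T\mathbb E\,\KSD(\mu_t,P)^2\dd t\;\le\;\frac CT+\frac Cn ,
\end{equation}
and they suggest that the dependence on $n$ may be optimal.
Later work weakens the assumptions \cite{Imp}, studies propagation of chaos uniformly in time \cite{BBK}, or treats regularised and noisy variants \cite{He,PBS,BK}.
To our knowledge, none of it gives a KSD bound below $n^{-1/2}$ for a kernel that characterises the target.
Stability of the particle system near equilibrium was studied in \cite{CS}.

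\paragraph*{Related Work for Compact $M$:}
SVGD was extended to manifolds by Liu and Zhu \cite{LZ}, and the discrepancy that their flow dissipates is the one characterised in \cite{BOPG}.
On the torus, Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} proved polynomial convergence of the mean-field flow for Riesz kernels, when the initial density is close to the target.
Teolis and de Hoop \cite{TH} treat the particle system with singular kernels.
For the related problem of minimising a kernel discrepancy over point sets, see \cite{XKS,Chen}.

\subsection{Our Contributions}

\begin{itemize}
\item {\it Optimal Exponent from a Cold Start:}
Theorem~\ref{thm:cold} replaces the term $1/n$ in \eqref{eq:bbg} by $n^{-2s/d+\varepsilon}$, which is optimal up to $\varepsilon$.
The bound holds with high probability, for any smooth positive target, and the particles need not start near the target.
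The price is a random perturbation of the velocities of size about $n^{-(2s+1)/d}$.
This is our main result.

\item {\it Optimal Rate without Perturbation:}
Theorem~\ref{thm:warm} shows that the unmodified system \eqref{eq:svgd} turns an independent sample from $P$ into an equal-weight rule with worst-case error $n^{-s/d}$, up to logarithms.

\item {\it A Global Estimate for the Flow:}
Lemma~\ref{lem:damp} bounds the total deformation produced by SVGD in terms of $\int\KSD^2\dd t$, with a loss smaller than any power.
The direct estimate involves $\int\KSD\dd t$, which is far larger.
No smallness or regularity of the particle configuration is assumed.
\end{itemize}
Section~\ref{sec:back} collects the tools that we use.
The results are stated in Section~\ref{sec:res} and discussed in Section~\ref{sec:disc}, and the main proofs are in Appendix~\ref{sec:proofs}.

\section{Background}\label{sec:back}

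This section fixes notation and states the published results on which the proofs rely.

\subsection{Calculus on a Riemannian Manifold}

Geodesic distance is denoted by $d_M$ and open geodesic balls by $B(x,\rho)$.
We write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the norms of $L^1(P),L^2(P),L^\infty$, and $H^u=W_2^u(M)$ for $u\in\mathbb R$.
A function $f$ is identified with the measure $f\dd P$, so that $P$ corresponds to the constant $1$.
Integral kernels are taken with respect to $P$.

If $\Phi$ is the flow of a time-dependent $C^1$ field $v_t$ over $[0,T]$, its Jacobian with respect to $P$ is $\exp\int_0^T\dP v_t(\Phi_t x)\dd t$.
Since $\Phi_T$ is a diffeomorphism,
\begin{equation}\label{eq:jac}
\int_M\exp\Big(\int_0^T\dP v_t(\Phi_t x)\dd t\Big)\dd P(x)=1 .
\end{equation}

We fix smooth vector fields $e_1,\dots,e_q$ with $v=\sum_l\langle v,e_l\rangle e_l$ for every tangent vector $v$.
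For instance, one may project the coordinate directions of an isometric embedding in $\mathbb R^q$.
For $\xi\in\mathbb R^q$ we put $e(x)\xi:=\sum_l\xi_le_l(x)$.

\subsection{Pseudodifferential Operators}

Let $\Psi^b$ denote the pseudodifferential operators of order $b$ and type $(1,0)$ on $M$.
Let $\mathcal S^b$ denote the smooth functions on $\mathbb R$ with $|f^{(k)}(\lambda)|\le C_k(1+|\lambda|)^{b-k}$ for all $k$.
Besides the usual calculus, we need two facts about a scalar operator $Q$ that is classical, elliptic, self-adjoint and positive definite.
\begin{itemize}
\item[(F1)] If $Q$ has order $b>0$, then for real $u$ the power $Q^u$ is classical and elliptic of order $bu$ \cite{See}.
\item[(F2)] If $Q$ has order $1$ and $f\in\mathcal S^b$, then $f(Q)\in\Psi^b$; see \cite{Str} and \cite[Ch.~XII]{Tay}.
By the closed graph theorem, $f\mapsto f(Q)$ takes bounded sets to bounded sets.
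\end{itemize}

\subsection{Metric Entropy}

We use two classical bounds for functions on a cube in $\mathbb R^d$.
\begin{itemize}
\item[(F3)] In the uniform norm, the unit ball of $C^m$ has an $\epsilon$-net of log-cardinality $O(\epsilon^{-d/m})$ \cite{KT}.
The unit ball of $W_1^{d+1}$ has one of log-cardinality $O(\epsilon^{-d/(d+1)})$ \cite{BS}.
\end{itemize}

\subsection{Pink Noise}

A \emph{dyadic length} is a number $\tau=2^k$ with $k\in\mathbb Z$.
A \emph{dyadic interval} has the form $[j\tau,(j+1)\tau)$ with $j\ge0$ an integer.
For each particle $i$ and each dyadic interval $I$ of length between $n^{-1}$ and $n^{2s/d}$, let $Z_{i,I}$ be an independent standard Gaussian vector in $\mathbb R^q$.
Put
\[
\xi_i(t):=\sum_{I\ni t}Z_{i,I}.
\]
This is Voss's construction of pink, or $1/f$, noise \cite{Gar}.
The sum has $O(\log n)$ terms, so $\xi_i(t)$ has size about $\sqrt{\log n}$, yet it contains fresh randomness on every time scale in the stated range.

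\section{Results}\label{sec:res}

Section~\ref{sec:ass} gives our assumptions and the benchmark that they imply.
The perturbed system is treated in Section~\ref{sec:cold} and the unperturbed system in Section~\ref{sec:warm}.

\subsection{Stein Kernels of Sobolev Type}\label{sec:ass}

\begin{assumption}
$M$ is smooth, connected, compact and without boundary, and $p$ is smooth and positive.
\end{assumption}

\begin{assumption}\label{as:ker}
For some real $s>d/2$, the map $S$ is a classical pseudodifferential operator of order $-(2s+1)$.
The operator $G:=\dP S$ is elliptic of order $-2s$, and its null space consists of the constants.
\end{assumption}

The operator $G$ is self-adjoint and non-negative on $L^2(P)$, because $P(g\,Gf)=\langle Sf,Sg\rangle_{\mathcal V}$.
Its kernel is the Stein kernel $k_P$.
The kernel of $S$ is $C^1$ on $M\times M$, so \eqref{eq:svgd} is well posed.

In the two examples below, $k$ is a scalar reproducing kernel with native space $\mathcal H(k)$.
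Its integral operator $\mathcal K$, with respect to volume, is assumed to be classical, elliptic and positive definite.
Mat\'ern kernels, for which $\mathcal K$ is a negative power of $\lambda^2-\Delta$, are of this kind.

\begin{example}[SVGD \cite{LW}]
Let $M$ be a flat torus, let $\mathcal V=\mathcal H(k)^d$, and let $\mathcal K$ have order $-2(s+1)$.
Then $S\mu(x)=\int\{k(x,y)\nabla\log p(y)+\nabla_yk(x,y)\}\dd\mu(y)$.
Integration by parts gives $Sf=-\mathcal K(p\nabla f)$, from which Assumption~\ref{as:ker} follows.
\end{example}

\begin{example}[Riemannian SVGD \cite{LZ}]
On any $M$, let $\mathcal V=\nabla\mathcal H(k)$ with the quotient norm, and let $\mathcal K$ have order $-2(s+2)$.
Then $Sf=\nabla\mathcal K(p\dP\nabla f)$, and Assumption~\ref{as:ker} again follows.
Here $k_P$ is the Riemann--Stein kernel of \cite{BOPG}.
\end{example}

The next result restates, under our assumptions, the equivalence found in \cite{BOPG}, together with the known lower bound.

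\begin{proposition}\label{prop:eq}
Uniformly over probability measures $\mu$,
\[
\KSD(\mu,P)\asymp\|\mu-P\|_{H^{-s}}\asymp\sup\{|\mu(f)-P(f)|:\|f\|_{W_2^s(M)}\le1\}.
\]
If $\mu$ is supported on $n$ points, then $\KSD(\mu,P)\ge c\,n^{-s/d}$ for a constant $c>0$.
\end{proposition}
\begin{proof}
Regard $P$ as the projection onto the constants.
Then $G+P$ is elliptic and positive definite, and its inverse is classical of order $2s$.
By (F1),
\begin{equation}\label{eq:Q}
Q:=(G+P)^{-1/(2s)}
\end{equation}
is classical and elliptic of order $1$, so that $\|Q^uf\|_2\asymp\|f\|_{H^u}$ for all real $u$.
For $\nu=\mu-P$ we have $G\nu=Q^{-2s}\nu$, and hence $\KSD(\mu,P)^2=\nu(G\nu)=\|Q^{-s}\nu\|_2^2$.
The lower bound is that of \cite{Bra}, which holds for arbitrary weights, applied to the integrand $fp$.
\end{proof}

\subsection{First Main Result: The Optimal Exponent from a Cold Start}\label{sec:cold}

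Consider the perturbed system
\begin{equation}\label{eq:noisy}
\dot x_i(t)=\varphi_t(x_i(t))+\eta\,e(x_i(t))\,\xi_i(t),\qquad\varphi_t=S\mu_t ,
\end{equation}
whose initial configuration is independent of the noise.

\begin{theorem}[First Main Result]\label{thm:cold}
Let $0<\gamma<1/d$, $\varepsilon>0$ and $\eta=n^{-\gamma(2s+1)}$.
There are constants $\theta,C,n_0>0$, depending only on $M,P,\mathcal V,e,\gamma,\varepsilon$, with the following property.
Let $n\ge n_0$, and let the initial configuration have a density at most $e^{\kappa n}$ with respect to $P^{\otimes n}$.
Then, with probability at least $1-\exp(-n^\theta)$, the solution of \eqref{eq:noisy} satisfies
\[
\frac1T\int_0^T\KSD(\mu_t,P)^2\dd t\;\le\;\frac{C(1+\kappa)}T+n^{-2s\gamma+\varepsilon}
\qquad\text{for all }0<T\le\exp(n^\theta).
\]
\end{theorem}

\noindent Independent initial points from any bounded density give $\kappa=O(1)$.
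An arbitrary configuration, with each point displaced independently and uniformly within a ball of radius $n^{-100}$, gives $\kappa=O(\log n)$.
Since $\gamma$ may be taken close to $1/d$, the mean-field law $1/T$ persists until the floor in Proposition~\ref{prop:eq} is essentially reached.

\begin{corollary}\label{cor:main}
For every $\varepsilon>0$ there is $\gamma<1/d$ such that the following holds for large $n$, if $\kappa\le n^\varepsilon$.
With the probability stated in Theorem~\ref{thm:cold}, for all $t\in[0,n^{2s/d}]$ outside a fraction $O(n^{-\varepsilon})$ of this interval,
\[
\KSD(\mu_t,P)\le n^{-s/d+\varepsilon},\qquad
|\mu_t(f)-P(f)|\le Cn^{-s/d+\varepsilon}\|f\|_{W_2^s(M)}\quad\forall f\in W_2^s(M).
\]
If $s\ge1$, the $1$-Wasserstein distance from $\mu_t$ to $P$ is at most $Cn^{-1/d+\varepsilon}$ at these times.
\end{corollary}

\noindent All three exponents are optimal up to $\varepsilon$.
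A good time can be recognised, because the KSD is computable.
The proof also tolerates a non-anticipating error of size $\eta/n$ in \eqref{eq:noisy}.
It therefore covers the geodesic Euler scheme with a dyadic step of length at most $\eta/n^2$, which takes polynomially many steps to reach time $n^{2s/d}$.

The idea of the proof is as follows.
By \eqref{eq:key}, $\int\KSD^2\dd t$ is the average logarithmic expansion of volume along the particle paths.
By \eqref{eq:jac}, a given flow cannot expand volume around typical points.
A large KSD therefore means that the velocity field is holding the particles on repelling sets.
The data-rate theorems of control theory \cite{NE,TM} suggest that this requires about $n$ bits of information per unit of expansion.
We show that the flow can be described with at most $n^{1-c}$ bits per unit of \emph{deformation} (Lemma~\ref{lem:code}), and that deformation exceeds expansion by at most a factor $n^{o(1)}$ (Lemma~\ref{lem:damp}).
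These facts are compatible only if the expansion is small.

\subsection{Second Main Result: The Unperturbed System}\label{sec:warm}

When the particles are already spread according to $P$, no noise is needed.

\begin{theorem}[Second Main Result]\label{thm:warm}
There are $h_0,C>0$ with the following property.
Let $h\le h_0$ and $\lambda=\log(1/h)$.
Suppose that $M$ has a finite measurable partition into cells $E$ of diameter at most $h$, each with $|\mu_0(E)-P(E)|\le\lambda^{-3}P(E)$.
Then, for $T=h^{-2s}\lambda^{-6s-2}$, the solution of \eqref{eq:svgd} satisfies
\[
\frac1T\int_0^T\KSD(\mu_t,P)^2\dd t\le C(h\lambda^3)^{2s}.
\]
For an independent sample from $P$, the hypothesis holds with $h=n^{-1/d}(\log n)^{8/d}$, with probability at least $1-1/n$ for large $n$.
The bound is then $O\big(n^{-2s/d}(\log n)^{6s+16s/d}\big)$.
\end{theorem}

\noindent The initial sample has $\mathbb E\,\KSD^2\asymp1/n$, so the flow improves on it by a power of $n$.
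This parallels the bound for Markov chain output in \cite{BOPG}, with equal weights in place of signed ones.

\section{Discussion}\label{sec:disc}

We have shown that the Monte Carlo rate is not a barrier for SVGD.
With a kernel of Sobolev type, its particles are nearly as accurate as the best cubature rule with the same number of nodes, whatever the smoothness $s>d/2$.
This happens although the particle system is not, in general, the gradient flow of any known energy.
The proof does not require the particles to converge, and it makes no comparison with the mean-field flow.

The results have several limitations.
We do not know whether the perturbation in Theorem~\ref{thm:cold} can be removed, or replaced by white noise, or whether the factor $n^\varepsilon$ is necessary.
The bounds concern most times, not a prescribed final time.
They do not cover the Gaussian kernel or non-compact domains.
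Finally, the constants depend on $d$ and $P$ and may be very large for concentrated or multimodal targets, and we make no claim about error per unit of computational cost.

\appendix

\section{Proofs of Theoretical Results}\label{sec:proofs}

Section~\ref{sec:loc} gives local estimates for the velocity field, and Section~\ref{sec:damp} bounds the total deformation.
Theorem~\ref{thm:cold} is proved in Section~\ref{sec:main}, and the remaining results follow it.

Throughout, $\nu=\mu-P$, $\varphi=S\mu=S\nu$ and $D=\KSD(\mu,P)\asymp\|\nu\|_{H^{-s}}$, with a subscript $t$ where needed.
Constants implicit in $\lesssim$ may depend on $M,P,\mathcal V,e$ and on fixed exponents.
They never depend on $n$, $\mu$, time, or the indices $j$ and $J$ below.

\subsection{Local Estimates for the Velocity}\label{sec:loc}

Let $Q$ be as in \eqref{eq:Q}.
Choose $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}\cdot)=1$ on $(0,\infty)$.
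Put $\Pi_j=\beta(2^{-j}Q)$ for $j\ge1$ and $\Pi_0=I-\sum_{j\ge1}\Pi_j$.
The spectrum of $Q$ is bounded away from $0$, so $\Pi_0$ is also given by a function in $C_c^\infty((0,\infty))$.

\begin{lemma}\label{lem:ker}
Let $F=f(2^{-j}Q)$, where $j\ge0$ and $f$ ranges over a bounded subset of $C_c^\infty((0,\infty))$.
For fixed $B\in\Psi^b$ and all $k,k',m\ge0$,
\[
|\nabla_x^k\nabla_y^{k'}(BF)(x,y)|\lesssim2^{j(d+b+k+k')}(1+2^jd_M(x,y))^{-m}.
\]
The same bounds, with $b=0$, hold for $(e_l^x+e_l^y)F(x,y)$, where the superscript shows the variable in which $e_l$ differentiates.
\end{lemma}
\begin{proof}
For every real $u$, the functions $2^{ju}f(2^{-j}\cdot)$ are bounded in $\mathcal S^u$.
By (F2), $2^{ju}BF$ is bounded in $\Psi^{b+u}$, and $2^{ju}[e_l,F]$ is bounded in $\Psi^u$.
In charts, the symbols therefore obey the estimates of order $b$ (respectively $0$) with an extra factor $\min(2^{-j}\langle\xi\rangle,2^j/\langle\xi\rangle)^u$, for every $u>0$.
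The smooth remainders are $O(2^{-ju})$.
Integration by parts in $\xi$ gives the kernel bounds.
Finally, $(e_l^x+e_l^y)F=[e_l,F](x,y)-F(x,y)\dP e_l(y)$.
\end{proof}

Fix an integer $J\ge1$, the \emph{resolution} $\ell=2^{-J}$, and an exponent $0<\alpha<\min(1,2s-d)$.
Put
\[
\omega_j(x,y)=2^{jd}(1+2^jd_M(x,y))^{-d-1},\qquad\Omega_j\sigma(x)=\int\omega_j(x,y)\dd\sigma(y).
\]
The operators $\Omega_j$ are uniformly bounded on $L^1$, $L^2$ and $L^\infty$.
Define the \emph{activity}
\[
a:=\sum_{j=0}^Ja_j+a_*,\qquad a_j:=2^{-2sj}\,\Omega_j|\Pi_j\nu|,\qquad a_*:=\ell^{2s}\,\Omega_J\mu .
\]
Write $\varphi_j=S\Pi_j\nu$, $\varphi^\flat=\sum_{j\le J}\varphi_j$ and $\varphi^\sharp=\varphi-\varphi^\flat$.

\begin{lemma}\label{lem:act}
For every probability measure $\mu$:
\begin{itemize}
\item[(i)] $a\lesssim1$ and $a_j(x)\le(1+2^jd_M(x,y))^{d+1}a_j(y)$.
Also $a(x)\le(1+d_M(x,y)/\ell)^{d+1}a(y)$.
\item[(ii)] $|\nabla^k\varphi_j|\lesssim2^{j(k-1)}a_j$ for $j\le J$ and $k\ge0$, and $\ell^{-1}|\varphi^\sharp|+|\nabla\varphi^\sharp|\lesssim a_*$.
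In particular $|\varphi|+|\nabla\varphi|\lesssim a$.
For $d_M(x,y)\le\ell$,
\[
|\dP\varphi(x)-\dP\varphi(y)|\lesssim(d_M(x,y)/\ell)^\alpha a(x).
\]
\item[(iii)] For $0\le k\le d+1$ and fixed $m\ge1$,
\[
\ell^{k-1-d}\int_{B(x,10\ell)}|\nabla^k\varphi^\sharp|\dd P\lesssim\ell^{2s-d}\int(1+d_M(x,y)/\ell)^{-m}\dd\mu(y).
\]
\item[(iv)] $\int a_j\dd(\mu+P)\lesssim2^{-2sj}\|\Pi_j\nu\|_1+D^2$ and $\int a_*\dd(\mu+P)\lesssim\ell^{2s}+D^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $|\Pi_j\nu|\lesssim2^{jd}$, the inequality $2s>d$, and the triangle inequality.

For $j\le J$, write $\varphi_j=SF\,\Pi_j\nu$ with a multiplier $F$ equal to $1$ on the spectral support of $\Pi_j$, and apply Lemma~\ref{lem:ker}.
For $j>J$ we have $\varphi_j=S\Pi_j\mu$, because $S1=0$.
Hence
\begin{equation}\label{eq:high}
|\nabla^k\varphi_j(x)|\lesssim2^{j(d+k-2s-1)}\int(1+2^jd_M(x,y))^{-m}\dd\mu(y).
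\end{equation}
With $m=d+1$, the right side is at most $\ell^{1-k}2^{(j-J)(d+k-2s-1)}a_*(x)$.
Summing over $j>J$ gives the bounds for $k=0,1$.
The cases $k=1,2$ together give the H\"older estimate, since $\sum_{j>J}2^{(j-J)(d-2s)}\min(1,2^j\rho)\lesssim(\rho/\ell)^\alpha$.
This proves (ii).
For (iii), integrate \eqref{eq:high} over the ball, with $m+d+1$ in place of $m$, and sum over $j>J$ using $k<2s+1$.

For (iv), let $X_j$ have kernel $2^{jd}\chi(2^jd_M(x,y))$.
Here $\chi\ge0$ is smooth, equal to $1$ near $0$, and supported within the injectivity radius.
By Schur's test and interpolation, $X_j:L^2\to H^s$ has norm $O(2^{js})$, so by duality $\|X_j\nu\|_2\lesssim2^{js}D$.
Moreover $\Omega_j\mu\lesssim\Omega_jX_j\mu\lesssim1+\Omega_j|X_j\nu|$.
Since $\|\Pi_j\nu\|_2\lesssim2^{js}D$, the Cauchy--Schwarz inequality gives
\[
\int a_j\dd(\mu+P)=2^{-2sj}\int|\Pi_j\nu|\,\Omega_j(\mu+P)\dd P\lesssim2^{-2sj}\|\Pi_j\nu\|_1+D^2 .
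\]
Finally $\omega_J(x,y)\lesssim\int\omega_J(x,z)\omega_J(z,y)\dd P(z)$, so $\int\Omega_J\mu\dd\mu\lesssim\|\Omega_J\mu\|_2^2\lesssim1+\ell^{-2s}D^2$.
\end{proof}

\subsection{The Total Deformation}\label{sec:damp}

The \emph{total deformation} up to time $T$ is
\[
A_T:=\int_0^T\!\!\int_Ma_t\dd(\mu_t+P)\dd t .
\]
The next lemma is deterministic.
Its proof adapts the commutator method for damped transport equations \cite[Ch.~3]{BCD}, whose usual smallness assumption is replaced by a separation of frequencies.

\begin{lemma}[Deformation is Controlled by Dissipation]\label{lem:damp}
Let $x_1,\dots,x_n$ be Lipschitz curves with $|\dot x_i-\varphi_t(x_i)|\le\bar\eta$, where $\varphi_t=S\mu_t$.
For every fixed $\epsilon>0$,
\[
A_T\lesssim\ell^{-\epsilon}\Big(1+\int_0^TD_t^2\dd t+T\big(\ell^{2s}+\bar\eta/\ell\big)\Big).
\]
\end{lemma}
\begin{proof}
Let $0\le j\le J$.
For an operator $F$ as in Lemma~\ref{lem:ker} and a vector field $v$, put
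\[
\mathcal C_F(v)(x):=\dP(v\,F\nu)(x)+\int v(y)\cdot\nabla_yF(x,y)\dd\nu(y)=\int\Gamma_v(x,y)\dd\nu(y).
\]
With $v_l=\langle v,e_l\rangle$, the kernel is
\begin{equation}\label{eq:Gamma}
\Gamma_v(x,y)=\dP v(x)\,F+\sum_l\big(v_l(x)-v_l(y)\big)\,e_l^xF+\sum_lv_l(y)\,(e_l^x+e_l^y)F .
\end{equation}

\emph{Step 1: a transport equation.}
Fix $t$.
For $t'\le t$ let $F=e^{-(t-t')Q^{-2s}}\Pi_j$ and $\psi_{t'}=F\nu_{t'}$.
Split $\mu=P+\nu$, and note that $\int\varphi\cdot\nabla_yF\dd P=-FG\nu=-FQ^{-2s}\nu$.
This term cancels the time derivative of $F$, and therefore
\begin{equation}\label{eq:transport}
\partial_{t'}\psi+\dP(\varphi\psi)=\mathcal C_F(\varphi)+\frac1n\sum_i\big(\dot x_i-\varphi(x_i)\big)\cdot\nabla_yF(\cdot,x_i).
\end{equation}
For a small $c>0$, the operators $e^{c(t-t')2^{-2sj}}F$ form a family $\mathcal F_j$ of the kind in Lemma~\ref{lem:ker}, with bounds independent of $j$, $t$ and $t'$.
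The homogeneous version of \eqref{eq:transport} preserves the norm of $L^1(P)$.
Hence
\[
\|\Pi_j\nu_t\|_1\lesssim e^{-ct2^{-2sj}}+\int_0^te^{-c(t-t')2^{-2sj}}\Big(\sup_{F\in\mathcal F_j}\|\mathcal C_F(\varphi_{t'})\|_1+2^j\bar\eta\Big)\dd t' .
\]
Integrating in $t$ gives
\begin{equation}\label{eq:Y}
Y_j:=2^{-2sj}\int_0^T\|\Pi_j\nu_t\|_1\dd t\lesssim1+T\bar\eta/\ell+\int_0^T\sup_{F\in\mathcal F_j}\|\mathcal C_F(\varphi_t)\|_1\dd t .
\end{equation}

\emph{Step 2: much lower frequencies.}
Let $J_0=\lceil\sqrt J\rceil$.
Put $v=\sum_{j'\le j-J_0}\varphi_{j'}$ and $\bar a=\sum_{j'\le j-J_0}a_{j'}$; both sums may be empty.
By Lemma~\ref{lem:act}, $|v|+|\nabla v|\lesssim\bar a$ and $\bar a(x)\le(1+2^jd_M(x,y))^{d+1}\bar a(y)$.
Then \eqref{eq:Gamma} and Lemma~\ref{lem:ker} give $|\Gamma_v(x,y)|\lesssim\bar a(y)\omega_j(x,y)$ for $F\in\mathcal F_j$.
By Lemma~\ref{lem:act}(iv),
\[
\|\mathcal C_F(v)\|_1\lesssim\int\bar a\dd(\mu+P)\lesssim\sum_{j'\le j-J_0}2^{-2sj'}\|\Pi_{j'}\nu\|_1+JD^2 .
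\]

\emph{Step 3: the remaining frequencies.}
Let $v'=\varphi-v$.
For $0\le u\le s+1$ the spectral theorem gives
\[
\|v'\|_{H^u}\lesssim2^{(j-J_0)(u-s-1)}D,\qquad\|F\nu\|_{H^u}\lesssim2^{j(u+s)}D .
\]
Consequently
\[
\|\dP(v'F\nu)\|_1\lesssim\|v'\|_{H^1}\|F\nu\|_2+\|v'\|_2\|F\nu\|_{H^1}\lesssim2^{(s+1)J_0}D^2 .
\]
Test the other term of $\mathcal C_F(v')$ against a function $g$ with $\|g\|_\infty\le1$.
We have $\|\nabla^kFg\|_\infty\lesssim2^{jk}$ for all $k$.
Leibniz's rule and interpolation between integer orders then give
\[
|\nu(v'\cdot\nabla Fg)|\lesssim D\,\|v'\cdot\nabla Fg\|_{H^s}\lesssim D\,2^j\big(\|v'\|_{H^s}+2^{js}\|v'\|_2\big)\lesssim2^{(s+1)J_0}D^2 .
\]

\emph{Step 4: iteration.}
Inserting Steps 2 and 3 into \eqref{eq:Y} gives
\[
Y_j\le C\sum_{j'\le j-J_0}Y_{j'}+CY,\qquad Y:=1+T\bar\eta/\ell+\big(J+2^{(s+1)J_0}\big)\int_0^TD_t^2\dd t .
\]
Induction over blocks of $J_0$ consecutive indices yields $\max_{j\le J}Y_j\le(C'J)^{1+J/J_0}Y$.
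The factors lost are at most $\exp(C''\sqrt J\log(2J))\lesssim\ell^{-\epsilon}$.
Lemma~\ref{lem:act}(iv) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cold}}\label{sec:main}

Choose $J$ with $\ell\in(\frac12n^{-\gamma},n^{-\gamma}]$, so that $\eta\asymp\ell^{2s+1}$.
For a small $\theta>0$, fixed below, put
\[
L=n^\theta,\qquad\delta=L^{-d-8},\qquad r=\delta^{1/\alpha}\ell,\qquad\bar\eta=2\eta L^2 .
\]
Let $\tau_-$ be the smallest dyadic length that is at least $1/n$.
Let $\tau_+$ be the largest dyadic length with $4\tau_+\bar\eta\le r$.
Thus
\begin{equation}\label{eq:tau}
1/\tau_+\asymp L^{2+(d+8)/\alpha}\ell^{2s}.
\end{equation}
We take $\theta$ small enough that $1\le\tau_+\le n^{2s/d}$ and $L\ell+1/n=o(\delta)$, and we take $n$ large.
Put $R=\log_2(\tau_+/\tau_-)\asymp\log n$.

Fix for now a multiple $T\le2e^L$ of $\tau_+$.
After time $T$ we freeze the particles and set $\varphi_t=0$ and $a_t=0$.
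Let $\mathcal G$ be the event that $|Z_{i,I}|\le L$ for all $i$ and all $I$ starting before $T$.
It has probability at least $1-e^{-L^2/8}$, and on it $|\xi_i|\le L^2$.

Call a Lipschitz curve $\zeta$ a \emph{pseudo-trajectory} if $|\dot\zeta-\varphi_t(\zeta)|\le\bar\eta$, and a \emph{trajectory} if $\dot\zeta=\varphi_t(\zeta)$.
On $\mathcal G$ the particles are pseudo-trajectories.
Lemmas~\ref{lem:tube} to~\ref{lem:code} are deterministic statements about realisations in $\mathcal G$.

\begin{lemma}\label{lem:tube}
Let $z(\cdot)$ be a trajectory, and let $I$ be an interval with $|I|\le4\tau_+$ and $\int_Ia_t(z(t))\dd t\le2\delta$.
Let $r\le\rho\le3L\ell$.
A pseudo-trajectory that is within $\rho$ of $z(\cdot)$ at one time of $I$ is at distance less than $3\rho$ from it throughout $I$.
\end{lemma}
\begin{proof}
On $B(z(t),3\rho)$, Lemma~\ref{lem:act} gives $|\nabla\varphi_t|\lesssim L^{d+1}a_t(z(t))$.
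By the first variation formula and Gr\"onwall's inequality, the distance is at most $(\rho+4\tau_+\bar\eta)\exp(CL^{d+1}\delta)<3\rho$.
\end{proof}

\subsubsection*{Local Time Steps}

The flow may be active in some places and quiet in others, so each particle needs its own time steps.
Fix a maximal $r$-separated set $\mathcal Z\subset M$ and a measurable nearest-point map $\pi:M\to\mathcal Z$.
A \emph{site} is a pair $(z,t)$ with $z\in\mathcal Z$ and $t\in\tau_-\mathbb Z\cap[0,T)$.
Given a site, $z(\cdot)$ denotes the trajectory through $z$ at time $t$.
Let $\bar\tau(t)$ be the largest dyadic length, at most $\tau_+$, that divides $t$.

The \emph{step} $\tau(z,t)$ is the largest dyadic length $\tau\in[\tau_-,\bar\tau(t)]$ that passes the test
\begin{equation}\label{eq:test}
\int_t^{t+2\tau}a_{t'}(z(t'))\dd t'\le\delta_\tau:=\delta\Big(1+\frac{\log_2(\tau_+/\tau)}R\Big).
\end{equation}
Note that $\delta\le\delta_\tau\le2\delta$, and that $\tau_-$ always passes because $a\lesssim1$.
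With $\bar\tau=\bar\tau(t)$, a site is \emph{marked} if
\[
\bar\tau=\tau_+\qquad\text{or}\qquad\int_{t-\bar\tau}^{t+3\bar\tau}a_{t'}(z(t'))\dd t'>\delta/2 .
\]
The \emph{skeleton} of particle $i$ is defined by
\[
t_0=0,\qquad z_k=\pi(x_i(t_k)),\qquad\tau_k=\tau(z_k,t_k),\qquad t_{k+1}=t_k+\tau_k .
\]
The intervals $I_k=[t_k,t_{k+1})$ are dyadic and partition $[0,T)$.

\begin{lemma}\label{lem:steps}
\begin{itemize}
\item[(i)] Along every skeleton, $\tau_{k+1}\ge\tau_k/2$.
\item[(ii)] Every site $(z_k,t_k)$ of a skeleton is marked.
\item[(iii)] For $r\le\rho\le3L\ell$,
\[
\sum_{(z,t)\text{ marked}}(\mu_t+P)(B(z,\rho))\lesssim\Big(\frac\rho r\Big)^d\Big(1+\frac\rho\ell\Big)^{d+1}\Big(\frac T{\tau_+}+\frac{R\,A_T}\delta\Big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume $\tau_k>\tau_-$.
Apply Lemma~\ref{lem:tube} on $[t_k,t_k+2\tau_k]$, first to the particle and then to $z_{k+1}(\cdot)$.
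It shows that $z_{k+1}(\cdot)$ stays within $12r$ of $z_k(\cdot)$.
By Lemma~\ref{lem:act}(i), the integral of $a$ along $z_{k+1}(\cdot)$ over $[t_{k+1},t_{k+1}+\tau_k]$ is at most $(1+12r/\ell)^{d+1}\delta_{\tau_k}$.
This is at most $\delta_{\tau_k/2}$, since $r/\ell=o(1/R)$.
So $\tau_k/2$, which divides $t_{k+1}$, passes the test at $(z_{k+1},t_{k+1})$.

(ii) Suppose that $\bar\tau=\bar\tau(t_k)<\tau_+$.
The dyadic interval $[t_k-\bar\tau,t_k+\bar\tau)$ has $t_k$ in its interior, so it is a union of skeleton intervals.
Hence $t_k-\bar\tau=t_{k'}$ for some $k'<k$, and $\tau_{k'}\le\bar\tau$, although $\bar\tau(t_{k'})\ge2\bar\tau$.
The length $2\bar\tau$ therefore fails the test at $(z_{k'},t_{k'})$.
That is, the integral of $a$ along $z_{k'}(\cdot)$ over $[t_k-\bar\tau,t_k+3\bar\tau]$ exceeds $\delta$.
If $(z_k,t_k)$ were unmarked, two applications of Lemma~\ref{lem:tube} would keep $z_{k'}(\cdot)$ within $12r$ of $z_k(\cdot)$ on this window.
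The integral would then be at most $(1+12r/\ell)^{d+1}\delta/2<\delta$, a contradiction.

(iii) For fixed $t$, the balls overlap at most $O((\rho/r)^d)$ times.
Let $U_t$ be the union of the marked balls at time $t$.
The times with $\bar\tau(t)=\tau_+$ contribute at most $2T/\tau_+$ to $\sum_t(\mu_t+P)(U_t)$.

Now let $\bar\tau=\bar\tau(t)<\tau_+$.
For each marked $(z,t)$, choose an interval $I\ni t$ inside $[t-\bar\tau,t+3\bar\tau]$ on which the integral of $a$ along $z(\cdot)$ equals $\delta/2$.
Let $\zeta$ be a pseudo-trajectory with $\zeta(t)\in B(z,\rho)$.
By Lemmas~\ref{lem:tube} and~\ref{lem:act}(i),
\[
\delta(1+\rho/\ell)^{-d-1}\lesssim\int_Ia_{t'}(\zeta(t'))\dd t'\le1 .
\]
Apply the lower bound to the particles in $U_t$, and to the trajectories through all points of $U_t$.
Along the latter, the upper bound keeps the Jacobian of the flow comparable to $1$ on $I$.
A change of variables therefore gives
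\[
\delta(1+\rho/\ell)^{-d-1}(\mu_t+P)(U_t)\lesssim\int_{t-\bar\tau}^{t+3\bar\tau}\!\!\int a_{t'}\dd(\mu_{t'}+P)\dd t' .
\]
Windows with the same $\bar\tau$ have bounded overlap, and there are $R$ values of $\bar\tau$.
\end{proof}

Parts (ii) and (iii), with $\rho=r$, bound the total number $K$ of steps in the $n$ skeletons:
\begin{equation}\label{eq:K}
K\lesssim n\big(T/\tau_++R\,A_T/\delta\big).
\end{equation}

\subsubsection*{A Short Description of the Flow}

For a site $(z,t)$ with step $\tau$, let $\Phi_{z,t}$ be the flow map of $\varphi$ from time $t$ to time $t+\tau$.
Put
\[
g_{z,t}:=\int_t^{t+\tau}\dP\varphi_{t'}(z(t'))\dd t' .
\]
During the step, $z(\cdot)$ moves a distance $O(\delta)$.
We may therefore compute in normal coordinates centred at $z$.

\begin{lemma}\label{lem:code}
If $\theta$ is small enough, one can assign to every realisation in $\mathcal G$ a word $\mathfrak c$ of a binary prefix-free code, of length
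\[
|\mathfrak c|\lesssim\frac nL\Big(\frac T{\tau_+}+A_T\Big),
\]
with the following property.
Two realisations with the same word have the same marked sites and the same steps at those sites.
At each marked site, with a hat denoting the second realisation,
\begin{equation}\label{eq:close}
|g_{z,t}-\hat g_{z,t}|\le\delta^2,\qquad\sup_{B(z,2r)}|\Phi_{z,t}-\hat\Phi_{z,t}|\lesssim\delta\eta\tau .
\end{equation}
\end{lemma}
\begin{proof}
Fix a marked site and put $N_{z,t}=1+\lceil\ell^{-d}\mu_t(B(z,3L\ell))\rceil$.
Let $\epsilon=\delta\tau\ell^{2s}$, so that $\ell\epsilon\asymp\delta\eta\tau$ and $\log(1/\epsilon)\lesssim\log n$.
We record $(z,t)$, $\tau$, $N_{z,t}$, the number $g_{z,t}$ to accuracy $\delta^2/2$, and the point $z(t+\tau)$ to accuracy $\ell\epsilon$.
Since $T\le2e^L$, this takes $O(L)$ bits.

In the moving coordinate $w=(x-z(t'))/\ell$, the flow is generated by $v^\flat+v^\sharp$, where
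\[
v^\flat(w)=\frac{\varphi^\flat(z(t')+\ell w)-\varphi(z(t'))}\ell,\qquad v^\sharp(w)=\frac{\varphi^\sharp(z(t')+\ell w)}\ell .
\]
Multiply both fields by a smooth cutoff that equals $1$ for $|w|\le1$ and vanishes for $|w|\ge2$.
By Lemma~\ref{lem:tube}, this does not affect the trajectories that start in $B(z,2r)$.
For any fixed $m$, Lemma~\ref{lem:act} and \eqref{eq:test} give
\begin{equation}\label{eq:vv}
\int_t^{t+\tau}\|v^\flat\|_{C^{m+1}}\dd t'\lesssim\delta,\qquad
\int_t^{t+\tau}\|v^\sharp\|_{W_1^{d+1}}\dd t'\lesssim\min\big(\delta,\ \tau\ell^{2s}N_{z,t}\big).
\end{equation}
The first entry of the minimum comes from Lemma~\ref{lem:act}(iii) with exponent $d+1$.
For the second, Lemma~\ref{lem:tube} shows that particles outside $B(z,3L\ell)$ at time $t$ stay at distance at least $L\ell$ from $z(t')$.
Their contribution in Lemma~\ref{lem:act}(iii) is at most $\ell^{2s-d}L^{-m}$, and this is at most $\ell^{2s}$ for large $m$.

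Factor the flow in $w$ as $\Phi^\flat\circ\Theta$, where $\Phi^\flat$ is the flow of $v^\flat$.
By \eqref{eq:vv}, $\Phi^\flat$ and its inverse are bounded in $C^{m+1}$ on a fixed cube.
The map $\Theta$ is the flow of the pull-back $\tilde v$ of $v^\sharp$ under $\Phi^\flat$.
Taking $m\ge d+1$, the field $\tilde v$ also satisfies the second bound in \eqref{eq:vv}.
We claim that
\begin{equation}\label{eq:Theta}
\|\Theta-\mathrm{id}\|_{W_1^{d+1}}\lesssim\tau\ell^{2s}N_{z,t}.
\end{equation}
Indeed, the Sobolev embedding theorem bounds $\|\nabla^kf\|_{L^{d/(k-1)}}$ by $\|f\|_{W_1^{d+1}}$ for $1\le k\le d+1$, with $L^\infty$ when $k=1$.
In particular $\Theta$ is uniformly bi-Lipschitz.
The time derivative of $\nabla^{d+1}\Theta$ is a sum of terms
\[
(\nabla^k\tilde v)\circ\Theta\cdot\nabla^{b_1}\Theta\cdots\nabla^{b_k}\Theta,\qquad b_1+\dots+b_k=d+1 .
\]
Since $(k-1)+\sum_l(b_l-1)=d$, H\"older's inequality bounds each term in $L^1$ by
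\[
C\|\tilde v\|_{W_1^{d+1}}\big(1+\|\Theta-\mathrm{id}\|_{W_1^{d+1}}\big)^{d+1}.
\]
Lower derivatives are controlled because $\Theta-\mathrm{id}$ has bounded support.
As $\int\|\tilde v\|_{W_1^{d+1}}\dd t'\lesssim\delta$ is small, \eqref{eq:Theta} follows, first for smooth fields and then by approximation.

By (F3), recording $\Phi^\flat$ to uniform accuracy $\epsilon$ takes $O(\epsilon^{-d/m})=O(L)$ bits, if $m$ is large.
By (F3) and \eqref{eq:Theta}, recording $\Theta$ to the same accuracy takes $O((N_{z,t}/\delta)^{d/(d+1)})$ bits.
These data imply \eqref{eq:close}.

Concatenate the records of the marked sites, with one extra bit after each to indicate whether another follows.
The resulting code is prefix-free.
By Lemma~\ref{lem:steps}(iii),
\[
|\mathfrak c|\lesssim\sum_{\text{marked}}\frac{N_{z,t}}\delta\lesssim\frac{\ell^{-d}}\delta\sum_{\text{marked}}(\mu_t+P)(B(z,3L\ell))\lesssim L^{C_0}\ell^{-d}\Big(\frac T{\tau_+}+A_T\Big),
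\]
where $C_0$ depends only on $d$ and $\alpha$.
Since $\ell^{-d}\asymp n^{\gamma d}$ and $\gamma d<1$, it suffices to take $(C_0+1)\theta\le1-\gamma d$.
\end{proof}

\subsubsection*{A Flow with a Short Description Cannot Expand}

We now combine \eqref{eq:jac} with a change of measure, and take a union bound over code words in the manner of \cite{BC}.

\begin{lemma}\label{lem:prob}
Outside an event of probability at most $e^{-n/2}$, every realisation in $\mathcal G$ satisfies
\[
n\int_0^TD_t^2\dd t\le(1+\kappa)n+2|\mathfrak c|+C\delta^2L^6K+Cn\bar\eta T .
\]
\end{lemma}
\begin{proof}
For each word $\mathfrak c$ that occurs, fix one realisation in $\mathcal G$ with that word, and call its velocity field $\hat\varphi$.
Once $\mathfrak c$ is fixed, $\hat\varphi$ is not random.

\emph{Step 1: shadow particles.}
Fix $\mathfrak c$.
For \emph{every} realisation, build a skeleton for each $x_i$ using the steps listed in $\mathfrak c$, and stop if an unlisted site is reached.
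Define $y_i$ by
\[
y_i(0)=x_i(0),\qquad\dot y_i=\hat\varphi_t(y_i)+\eta\,e(y_i)\sum_{I\ni t}(Z_{i,I}+u_{i,I}).
\]
For a skeleton interval $I_k$, the control is given in normal coordinates at $z_k$ by
\[
u_{i,I_k}=\frac{e(z_k)^\top\big(x_i(t_k)-y_i(t_k)\big)}{\eta\tau_k},
\]
provided that $y_i(t_k)\in B(z_k,2r)$ and this vector has norm at most $\delta L^3$.
In all other cases $u_{i,I}=0$.
Each $u_{i,I}$ is determined by the initial configuration and by the variables $Z_{i',I'}$ for which $I'$ starts strictly before $I$.

Let $\Lambda$ be the sum over $i$ of the logarithmic $P$-Jacobians, over $[0,T]$, of the flows that drive the $y_i$.
Put $U=\sum|u_{i,I}|^2$ and $W_\pm=\exp(\pm\sum u_{i,I}\cdot Z_{i,I}-U/2)$.
Conditioning in order of starting time shows that $\mathbb EW_+=1$.
It also shows that, under the probability measure with density $W_-$, the variables $Z_{i,I}+u_{i,I}$ are independent standard Gaussians, independent of the initial configuration.
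For fixed values of these variables, each $y_i$ follows a given flow.
So \eqref{eq:jac} and the bound on the initial density give $\mathbb E[W_-e^\Lambda]\le e^{\kappa n}$.
By the Cauchy--Schwarz inequality,
\[
\mathbb E\,e^{(\Lambda-U)/2}=\mathbb E\big[(W_-e^\Lambda)^{1/2}W_+^{1/2}\big]\le e^{\kappa n/2}.
\]
Kraft's inequality gives $\sum_{\mathfrak c}e^{-|\mathfrak c|}\le1$.
Markov's inequality then shows that, outside an event of probability $e^{-n/2}$,
\begin{equation}\label{eq:union}
\Lambda\le U+(1+\kappa)n+2|\mathfrak c|\qquad\text{for all }\mathfrak c\text{ simultaneously}.
\end{equation}

\emph{Step 2: the shadows follow the particles.}
Take a realisation in $\mathcal G$, and let $\mathfrak c$ be its own word.
By Lemma~\ref{lem:steps}(ii), the skeletons of Step 1 are the true skeletons.
Each $y_i$ is a pseudo-trajectory of $\hat\varphi$.
Omitting the index $i$, we show by induction that
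\begin{equation}\label{eq:ind}
d_M(x(t_k),y(t_k))\le\tfrac12\delta L^3\eta\tau_k .
\end{equation}
This is trivial for $k=0$.
If it holds for $k$, then $y(t_k)\in B(z_k,2r)$ and the control is active, with $\eta\tau_ke(z_k)u_{I_k}=x(t_k)-y(t_k)$.

During $I_k$, Lemma~\ref{lem:tube} keeps $x$ within $6r$ of $z_k(\cdot)$, and $y$ within $6r$ of $\hat z_k(\cdot)$.
In these tubes, the time integrals of the Lipschitz constants of $\varphi$ and $\hat\varphi$ are $O(\delta)$.
Also $e=e(z_k)+O(\delta)$ there.
Put $\Xi=\eta\,e(z_k)\int_{I_k}\xi\dd t$.
Gr\"onwall's inequality gives
\begin{align*}
x(t_{k+1})&=\Phi_{z_k,t_k}(x(t_k))+\Xi+O(\delta L^2\eta\tau_k),\\
y(t_{k+1})&=\hat\Phi_{z_k,t_k}(y(t_k))+\Xi+x(t_k)-y(t_k)+O(\delta L^2\eta\tau_k).
\end{align*}
The map $\Phi_{z_k,t_k}-\mathrm{id}$ has Lipschitz constant $O(\delta)$ on $B(z_k,2r)$.
Subtracting the two lines and using \eqref{eq:close}, we obtain $d_M(x(t_{k+1}),y(t_{k+1}))\lesssim\delta L^2\eta\tau_k$.
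By Lemma~\ref{lem:steps}(i), this implies \eqref{eq:ind} for $k+1$ when $n$ is large.

\emph{Step 3: comparison of the expansions.}
Since $(r/\ell)^\alpha=\delta$, Lemma~\ref{lem:act}(ii) and \eqref{eq:test} give
\[
\int_{I_k}\dP\varphi_t(x(t))\dd t=g_{z_k,t_k}+O(\delta^2),\qquad
\int_{I_k}\dP\hat\varphi_t(y(t))\dd t=\hat g_{z_k,t_k}+O(\delta^2).
\]
The noise and the controls contribute $O(n\bar\eta T)$ to $\Lambda$.
Summing over all steps, and using \eqref{eq:key} and \eqref{eq:close}, we obtain
\[
n\int_0^TD_t^2\dd t\le\Lambda+C\delta^2K+Cn\bar\eta T .
\]
Finally $U\le\delta^2L^6K$, and \eqref{eq:union} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
Insert \eqref{eq:K} and Lemma~\ref{lem:code} into Lemma~\ref{lem:prob}.
Since $\delta L^6R\le1/L$ and $\bar\eta\le1/\tau_+$,
\[
\int_0^TD_t^2\dd t\lesssim1+\kappa+\frac T{\tau_+}+\frac{A_T}L .
\]
Apply Lemma~\ref{lem:damp} with $\epsilon$ so small that $\ell^{-\epsilon}\le L^{1/2}$.
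As $\ell^{2s}+\bar\eta/\ell\lesssim1/\tau_+$, it gives
\[
\frac{A_T}L\lesssim L^{-1/2}\Big(1+\int_0^TD_t^2\dd t+\frac T{\tau_+}\Big).
\]
For large $n$ the integral can be absorbed into the left side, which leaves
\[
\int_0^TD_t^2\dd t\lesssim1+\kappa+T/\tau_+ .
\]
This holds for all multiples $T\le2e^L$ of $\tau_+$, outside an event of probability at most $2e^L(e^{-L^2/8}+e^{-n/2})\le e^{-L}$.
Rounding up to a multiple of $\tau_+$ extends it to all $T\le e^L$.
By \eqref{eq:tau}, $1/\tau_+=o(n^{-2s\gamma+\varepsilon})$ if $\theta$ is small, and the theorem follows.
\end{proof}

Equation \eqref{eq:noisy} entered the proof in three places: the pseudo-trajectory bound, the non-anticipation of the controls, and the expansion of $x(t_{k+1})$.
Since $\eta/n\le\delta\eta$, none of them is affected by a non-anticipating error that is at most $\eta/n$ on $\mathcal G$.
This justifies the remark on the Euler scheme in Section~\ref{sec:cold}.

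\subsection{Proof of Corollary~\ref{cor:main}}

Apply Theorem~\ref{thm:cold} with $\varepsilon/2$ in place of $\varepsilon$, with $2s\gamma\ge2s/d-\varepsilon/2$, and with $T=n^{2s/d}$.
The time average of $D_t^2$ is then $O(n^{-2s/d+\varepsilon})$.
Markov's inequality in $t$ and Proposition~\ref{prop:eq} give the first two bounds.

Now let $s\ge1$ and $0<\rho\le1$.
A $1$-Lipschitz function of mean zero can be mollified at scale $\rho$ with uniform error $O(\rho)$, and the result has $H^s$ norm $O(\rho^{1-s})$.
By Kantorovich duality, the Wasserstein distance is $O(\rho+\rho^{1-s}D_t)$.
Take $\rho=\min(1,D_t^{1/s})$. \qed

\subsection{Proof of Theorem~\ref{thm:warm}}

Choose $J$ with $\ell\asymp h\lambda^3$, so that $J\asymp\lambda$ and $T\ell^{2s}\asymp\lambda^{-2}$.
Call a Lipschitz function $f$ a \emph{$j$-bump} if $|f|+2^{-j}|\nabla f|\le\omega_j(x,\cdot)$ for some $x$.
Summing over the cells shows that, for every $j$-bump with $j\le J$,
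\[
|\nu_0(f)|\lesssim2^jh+\lambda^{-3}\lesssim\lambda^{-3}.
\]

Let $V(t)=\int_0^t\|\varphi_{t'}\|_{C^1}\dd t'$, and consider times $t\le T$ with $V(t)\le1$.
The flow $\Phi_t$ is then uniformly bi-Lipschitz, and its Jacobian is $1+O(V(t))$.
So $f\circ\Phi_t$ is a bounded multiple of a $j$-bump whenever $f$ is a $j$-bump.
Since $\nu_t(f)=\nu_0(f\circ\Phi_t)+P(f\circ\Phi_t)-P(f)$,
\begin{equation}\label{eq:bump}
|\nu_t(f)|\lesssim\lambda^{-3}+V(t).
\end{equation}
Applying this to $\omega_J(x,\cdot)$ gives $a_*\lesssim\ell^{2s}$.

Let $F\in\mathcal F_j$.
By Lemma~\ref{lem:ker}, $F(x,\cdot)$ is a bounded multiple of a $j$-bump.
By \eqref{eq:Gamma}, $\Gamma_\varphi(x,\cdot)$ is $O(\|\varphi\|_{C^1})$ times a $j$-bump.
Thus \eqref{eq:bump} gives
\[
\|F\nu_0\|_\infty\lesssim\lambda^{-3},\qquad\|\mathcal C_F(\varphi_t)\|_\infty\lesssim\|\varphi_t\|_{C^1}\big(\lambda^{-3}+V(t)\big).
\]
The last term of \eqref{eq:transport} now vanishes.
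While $V\le1$, the homogeneous equation increases $L^\infty$ norms by at most a constant factor.
Repeating the derivation of \eqref{eq:Y} in $L^\infty$ therefore gives
\[
2^{-2sj}\int_0^t\|\Pi_j\nu_{t'}\|_\infty\dd t'\lesssim\lambda^{-3}+V(t)^2\qquad(j\le J).
\]
Sum over $j$ and use Lemma~\ref{lem:act}(ii) to obtain
\[
V(t)\lesssim J\big(\lambda^{-3}+V(t)^2\big)+T\ell^{2s}\lesssim\lambda^{-2}+\lambda V(t)^2 .
\]
The function $V$ is continuous and $V(0)=0$.
For small $h$ it follows that $V(t)\lesssim\lambda^{-2}$ on all of $[0,T]$.
By \eqref{eq:key}, $\int_0^TD_t^2\dd t\lesssim V(T)\lesssim\lambda^{-2}\asymp T\ell^{2s}$, which is the stated bound.

For an independent sample, use the Voronoi cells of a maximal $h/2$-separated set.
They satisfy $nP(E)\gtrsim nh^d=(\log n)^8$.
By Chernoff's bound, each of the $O(n)$ cells violates the hypothesis with probability at most $2\exp(-c(\log n)^2)$.
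A union bound completes the proof. \qed

\end{document}
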